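\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[margin=1.28in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\an}{\mathrm{an}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Hyperbolicity via symmetric powers]{Non-archimedean hyperbolicity via symmetric powers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete algebraically closed non-archimedean field. Javanpeykar and Vezzani proved that a proper scheme over $\OO_K$ has $K$-analytically Brody hyperbolic generic fiber as soon as its special fiber receives no non-constant morphism from an abelian variety. We give a short proof, valid in every characteristic. The group law turns an analytic map from a group into a symmetric map on a power of a curve, and the reduction of that map factors through a Jacobian. The proof needs no uniformization, semistable reduction, N\'eron models or alterations.
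\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

According to Green--Griffiths and Lang, maps from abelian varieties should be the only obstruction to the hyperbolicity of a projective variety \cite{GG,Lang}. Building on work of Cherry \cite{Cherry}, Javanpeykar and Vezzani \cite{JV} proposed a non-archimedean form of this conjecture. The purpose of this note is to simplify the proof of their main theorem.

\subsection{From the special fiber to the generic fiber}
Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value, with valuation ring $\OO_K$ and residue field $k$. By an \emph{algebraic group} we mean a smooth group scheme of finite type; smoothness is automatic in characteristic zero. A separated $K$-scheme $Y$ of finite type is \emph{$K$-analytically Brody hyperbolic} if no connected algebraic group $G$ over $K$ has a non-constant analytic map $G^{\an}\to Y^{\an}$. A proper scheme over an algebraically closed field is \emph{groupless} if it receives no non-constant morphism from an abelian variety.

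\begin{theorem}[Javanpeykar--Vezzani]\label{thm:main}
If $X$ is a proper $\OO_K$-scheme of finite presentation and $X_k$ is groupless, then $X_K$ is $K$-analytically Brody hyperbolic.
\end{theorem}

This is \cite[Theorems~1.3 and~3.13]{JV}, where $K$ has characteristic zero by a standing assumption. We put no restriction on the characteristic of $K$ or of $k$.

The only earlier proof we know is the one in \cite{JV}. It treats $\mathbb{G}_m$ by Cherry's method, and most of the work concerns abelian varieties. The uniformization theorem of Bosch--L\"utkebohmert \cite{BLII} reduces the problem to an abelian scheme over $\OO_K$. As $\OO_K$ is not noetherian, the data are then descended to a regular noetherian base with the help of de Jong's alterations \cite{dJ}. One shows that the absence of rational curves generizes over this base, extends the morphism by a theorem of Gabber--Liu--Lorenzini \cite[Proposition~6.2]{GLL}, and compares the dimensions of the fibers of its image.

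\subsection{Symmetric powers in place of uniformization}
We avoid these steps by never choosing a model of the group. Suppose for simplicity that $G$ is commutative, and let $f\colon G^{\an}\to X_K^{\an}$ be non-constant. We find an affinoid curve $V$ mapping to $G^{\an}$, with smooth reduction $D$, such that $f$ induces a non-constant morphism $D\to X_k$. Let $g$ be the genus of $D$, fix $b\in V(K)$, and put
\[
F(v_1,\ldots,v_g)=f\bigl(v_1+\cdots+v_g-(g-1)b\bigr).
\]
Since $F$ is symmetric, its reduction factors generically through $\Sym^g D$, which is birational to an abelian variety, the Jacobian $J$:
\[
\xymatrix{
V^g \ar[rr]^{F} \ar[d]_{\text{reduction}} & & X_K^{\an} \ar[d]^{\text{reduction}}\\
D^g \ar[r] & J \ar@{-->}[r] & X_k .
}
\]
If $X_k$ is groupless, the reduction of $F$ is therefore generically constant. A maximum principle (Lemma \ref{lem:max}) shows that it is constant on all of $V(K)^g$. This contradicts the identity $F(v,b,\ldots,b)=f(v)$.

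The new point is this use of $F$. Lemmas \ref{lem:closed} and \ref{lem:liouville} are known, and are reproved here for completeness; the method is that of Berkovich \cite[\S4.5]{Ber} and Cherry \cite[Lemmas~2.12--2.13]{Cherry}, and is also used in \cite[\S2]{JV}. We deal with non-commutative groups by Chevalley's theorem, as in \cite[Lemma~2.4]{JK} and \cite[Lemma~2.14]{JV}. The idea of controlling the reduction of a map through residue discs, which underlies Lemma \ref{lem:max}, appears for maps from curves to Jacobians in \cite{BLII} and \cite{DR}.

Apart from Chevalley's theorem and basic facts about varieties and analytic spaces, we rely on two textbook results, neither of which involves groups. They are the finiteness theorem of Grauert--Remmert (Theorem \ref{thm:GR}) and Abhyankar's extension theorem for rational maps over a field (Theorem \ref{thm:Abh}). Both also underlie the earlier proof: the first is a prerequisite for uniformization, and the second is the classical case of the theorem of Gabber--Liu--Lorenzini.

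\subsection{Two applications of Theorem \ref{thm:main}}
As in \cite[Theorem~1.2]{JV}, the non-archimedean Green--Griffiths--Lang conjecture follows for varieties defined over the residue field.

\begin{corollary}[Constant varieties]\label{cor:constant}
Suppose that a section $k\to\OO_K$ of the residue map is given, and let $Y$ be a proper $k$-scheme. If $Y_K$ is groupless, then it is $K$-analytically Brody hyperbolic.
\end{corollary}

The second application is purely algebraic. For its characteristic zero form, see \cite[Theorem~1.5]{JV}, and also \cite{vBJK}, where it is quoted from that paper.

\begin{corollary}[Generization]\label{cor:gen}
Let $X\to S$ be a proper morphism of noetherian schemes, and let $s'\in S$ specialize to $s\in S$. If the geometric fiber at $s$ is groupless, then so is the geometric fiber at $s'$.
\end{corollary}

\section{Reduction of analytic maps}

\begin{assumption}\label{ass}
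In this section $X$ is a proper $\OO_K$-scheme of finite presentation, and $X_k$ has \emph{no rational curves}: every morphism $\PP^1_k\to X_k$ is constant.
\end{assumption}

We work with Berkovich spaces \cite{Ber}, and all affinoids are strict. The morphisms between analytifications of separated $K$-schemes of finite type are the same in the rigid, adic and Berkovich settings. The $K$-points are dense in all our spaces, and a morphism from a reduced space to $X_K^{\an}$ is determined by its values on $K$-points. For a point $z$, we write $\HH(z)$ for its completed residue field and $\widetilde{\HH}(z)$ for the residue field of the valuation ring of $\HH(z)$.

Let $F\colon Z\to X_K^{\an}$ be an analytic map and let $z\in Z$. By properness, $\Spec\HH(z)\to X$ extends uniquely over the valuation ring of $\HH(z)$. This gives a $k$-morphism
\[
F_z\colon\Spec\widetilde{\HH}(z)\to X_k,
\]
functorial in $(Z,z)$. We denote its image by $\overline{F}(z)$, and call the map of sets $\overline{F}\colon Z\to X_k$ the \emph{reduction} of $F$.

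If $U=\Spec R$ is an affine open of $X$, then $\overline{F}(z)\in U_k$ if and only if $F(z)$ lies in the affinoid domain
\[
\widehat{U}=\{y\in U_K^{\an} : |r(y)|\leq1\text{ for all }r\in R\}.
\]
This domain is compact, hence closed in $X_K^{\an}$. Every open subset of $X_k$ is a finite union of sets $U_k$. Hence \emph{the preimage under $\overline{F}$ of a closed set is open}.

\subsection{Maps with constant reduction}

\begin{lemma}\label{lem:closed}
Let $F\colon Z\to X_K^{\an}$ be an analytic map with $Z$ connected. Then $\overline{F}$ is constant in each of the following cases:
\begin{enumerate}
\item $\overline{F}(z)$ is a closed point for every $z\in Z$;
\item $Z$ is an open subspace of $\PP^{1,\an}_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), the fibers of $\overline{F}$ partition $Z$ into open sets. In case (2), each field $\widetilde{\HH}(z)$ is $k$ or a rational function field $k(t)$ \cite[1.4.4]{Ber}. A morphism $\Spec k(t)\to X_k$ extends to $\PP^1_k$, so its image is a closed point. Thus (1) applies.
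\end{proof}

\begin{lemma}[Liouville]\label{lem:liouville}
Let $C$ be a smooth connected algebraic curve over $K$ and let $F\colon C^{\an}\to X_K^{\an}$ be an analytic map. If $\overline{F}$ is constant, then so is $F$.
\end{lemma}

\begin{proof}
The map $F$ lands in some $\widehat{U}$, so it is given by finitely many analytic functions bounded by $1$. Let $\overline{C}$ be the smooth compactification of $C$, and expand one of these functions as $\sum_{n\in\mathbb{Z}}c_nt^n$ in a punctured disc around a point of $\overline{C}\setminus C$. We have $|c_n|r^n\leq 1$ for all small $r>0$, so $c_n=0$ for $n<0$. The function therefore extends to the proper connected curve $\overline{C}^{\an}$, and is constant.
\end{proof}

\subsection{Affinoids with good reduction}
We say that an affinoid $V$ has \emph{good reduction $D$} if it is the generic fiber of a smooth affine formal $\OO_K$-scheme $\Spf A$ whose special fiber $D=\Spec(A\otimes k)$ is irreducible. In that case $V^n$ has good reduction $D^n$. We recall two standard facts.

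First, every non-zero function on $V$ is a scalar multiple of some $h\in A$ with non-zero reduction $\bar h\in A\otimes k$. Setting $|h(\eta)|=1$ for all such $h$ defines the \emph{Gauss point} $\eta\in V$, and $\widetilde{\HH}(\eta)=k(D)$; see \cite[\S2.4]{Ber}.

Second, by Hensel's lemma, the reduction map $V(K)\to D(k)$, $a\mapsto\bar a$, is surjective, and the points of $V$ reducing to $\bar a$ form an open unit polydisc centered at $a$, the \emph{residue polydisc} of $a$; see \cite[Proposition~2.2]{BLI}. Its coordinates $t=(t_1,\ldots,t_d)$ lift local parameters of $D$ at $\bar a$. The expansion of $h\in A$ on this polydisc lies in $\OO_K[[t]]$ and reduces to the Taylor series of $\bar h$ at $\bar a$.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $V$ be an affinoid with good reduction $D$ and Gauss point $\eta$, and let $F\colon V\to X_K^{\an}$ be an analytic map. If $x=\overline{F}(\eta)$ is a closed point, then $\overline{F}(a)=x$ for all $a\in V(K)$.
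\end{lemma}

\begin{proof}
Let $P$ be the residue polydisc of $a$. For $0<r<1$, let $\eta_r\in P$ be the point given by
\[
\textstyle\sum_\nu c_\nu t^\nu\longmapsto\max_\nu|c_\nu|\,r^{|\nu|}.
\]
Take $h\in A$ with $\bar h\neq0$. As $D$ is integral, the Taylor series of $\bar h$ at $\bar a$ is non-zero. Hence the coefficients of $h$ satisfy $|c_\nu|\leq1$, with equality for some $\nu$, and $|h(\eta_r)|\to1=|h(\eta)|$ as $r\to1$. In other words, $\eta_r$ converges to $\eta$.

The open neighborhood $\overline{F}^{-1}(x)$ of $\eta$ therefore meets $P$, and so contains a $K$-point $b$ of $P$. A line through $a$ and $b$ meets $P$ in an open disc. By Lemma \ref{lem:closed}(2) applied to this disc, $\overline{F}(a)=\overline{F}(b)=x$.
\end{proof}

Affinoids with good reduction are supplied by the following theorem; see \cite[\S\S6.3.4 and~6.4.3]{BGR} and \cite[\S1]{BLI}.

\begin{theorem}[Grauert--Remmert]\label{thm:GR}
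Let $B$ be a reduced affinoid algebra over the algebraically closed field $K$. Its ring $B^\circ$ of power-bounded elements is flat and topologically of finite presentation over $\OO_K$, and $B^\circ\otimes k$ is reduced, of the same dimension as $B$.
\end{theorem}

\begin{lemma}\label{lem:curve}
Let $C$ be a smooth connected algebraic curve over $K$ and let $F\colon C^{\an}\to X_K^{\an}$ be a non-constant analytic map. Then there are an affinoid domain $V\subset C^{\an}$ with good reduction a curve $D$, and a non-constant morphism $\varphi\colon D\to X_k$, such that $\overline{F}(a)=\varphi(\bar a)$ for all $a\in V(K)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:liouville} and \ref{lem:closed}(1), there is a point $z\in C^{\an}$ such that $\overline{F}(z)$ is not closed. Choose an affine open $U=\Spec R$ of $X$ containing $\overline{F}(z)$, and let $W$ be the intersection of $F^{-1}(\widehat{U})$ with an affinoid neighborhood of $z$. Since $X_K$ is separated, $W$ is an affinoid domain of $C^{\an}$. Its algebra $B$ is reduced and one-dimensional.

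The homomorphism $F^*\colon R\to B^\circ$ induces a morphism $\varphi$ from the reduced curve $\Spec(B^\circ\otimes k)$ to $U_k$, and $\overline{F}|_W$ is the reduction map of $W$ followed by $\varphi$. The image of $\varphi$ contains the non-closed point $\overline{F}(z)$. So $\varphi$ is non-constant on some irreducible component, and hence on some smooth irreducible affine open $D\subset\Spec(B^\circ\otimes k)$. By Theorem \ref{thm:GR}, the open formal subscheme of $\Spf B^\circ$ with special fiber $D$ is smooth over $\OO_K$. Take for $V$ its generic fiber.
\end{proof}

\section{Grouplessness and non-archimedean hyperbolicity}

A groupless proper scheme has no rational curves, because $\PP^1$ is the image of an elliptic curve. In particular, Assumption \ref{ass} holds in the situation of Theorem \ref{thm:main}.

\subsection{Symmetric maps to groupless varieties}
For the following classical result, see \cite[Corollary~1.44]{Deb}.

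\begin{theorem}[Abhyankar]\label{thm:Abh}
Over an algebraically closed field, a rational map from a smooth variety to a proper variety with no rational curves is a morphism.
\end{theorem}

\begin{lemma}\label{lem:sym}
Let $Y$ be a groupless proper $k$-scheme, and let $D$ be a smooth connected curve over $k$ whose smooth compactification $\overline{D}$ has genus $g\geq1$. If a $k$-morphism $\Spec k(D^g)\to Y$ is invariant under the symmetric group $S_g$, then its image is a closed point.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $\overline{D}$. The Abel--Jacobi map $\Sym^g\overline{D}\to J$ is birational \cite[Theorem~5.1]{Milne}, so $k(D^g)^{S_g}=k(J)$. The given morphism therefore comes from a rational map $J\dashrightarrow Y$. This map is a morphism by Theorem \ref{thm:Abh}, applied to the closure of its image. It is constant because $Y$ is groupless.
\end{proof}

\subsection{Hyperbolicity of the generic fiber}

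\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a connected algebraic group over $K$ and let $f\colon G^{\an}\to X_K^{\an}$ be an analytic map. We first check that
\begin{equation}\label{eq:sym}
f(y_1\cdots y_n)\text{ does not depend on the order of }y_1,\ldots,y_n\in G(K).
\tag{$*$}
\end{equation}
There is nothing to prove if $G$ is commutative. In general, Chevalley's theorem \cite{Conrad} gives a connected normal linear algebraic subgroup $L\subset G$ with $G/L$ commutative, and it suffices to see that $f$ is constant on each coset of $L(K)$. A connected linear algebraic group over $K$ is a rational variety \cite[14.14]{Borel}, so $L$ has a dense open $\Omega$ isomorphic to an open subset of an affine space. Joining two points of $\Omega$ by a line and applying Lemmas \ref{lem:closed}(2) and \ref{lem:liouville}, we see that $f$ is constant on every translate of $\Omega(K)$. Each coset of $L(K)$ is a union of such translates, any two of which meet. This proves \eqref{eq:sym}.

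Suppose now that $f$ is not constant. Any two $K$-points of $G$ lie on an irreducible curve \cite[\S6]{Mum}. After normalizing, we get a smooth connected curve $C$ and a morphism $\gamma\colon C\to G$ such that $f\circ\gamma^{\an}$ is not constant. Lemma \ref{lem:curve}, applied to this map, gives $V\subset C^{\an}$ and $\varphi\colon D\to X_k$. As $\varphi$ is not constant, the genus $g$ of $\overline{D}$ is at least $1$, and there are $a,b\in V(K)$ with $\varphi(\bar a)\neq\varphi(\bar b)$. Define
\[
F\colon V^g\to X_K^{\an},\qquad
F(v_1,\ldots,v_g)=f\bigl(\gamma(v_1)\cdots\gamma(v_g)\,\gamma(b)^{1-g}\bigr).
\]

By \eqref{eq:sym}, the map $F$ is $S_g$-invariant on $K$-points, hence $S_g$-invariant. The group $S_g$ fixes the Gauss point $\eta$ of $V^g$ and acts on $\widetilde{\HH}(\eta)=k(D^g)$ by permuting the factors. Thus $F_\eta\colon\Spec k(D^g)\to X_k$ is $S_g$-invariant, and $\overline{F}(\eta)$ is a closed point by Lemma \ref{lem:sym}. Lemma \ref{lem:max} now gives
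\[
\varphi(\bar a)=\overline{F}(a,b,\ldots,b)=\overline{F}(\eta)=\overline{F}(b,b,\ldots,b)=\varphi(\bar b),
\]
a contradiction.
\end{proof}

\section{Constant varieties and generization of grouplessness}

The corollaries are deduced essentially as in \cite{JV}. We use that, for an extension $E\subset E'$ of algebraically closed fields, a proper $E$-scheme $Y$ is groupless if and only if $Y_{E'}$ is. Indeed, a non-constant morphism stays non-constant after base change. Conversely, an abelian variety over $E'$, a morphism from it to $Y_{E'}$, and two points with distinct images all spread out over a finitely generated $E$-subalgebra of $E'$. Specializing at a general $E$-point gives a non-constant morphism from an abelian variety to $Y$.

\begin{proof}[Proof of Corollary \ref{cor:constant}]
The scheme $Y$ is groupless, and it is the special fiber of $Y\otimes_k\OO_K$. Apply Theorem \ref{thm:main}.
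\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gen}]
There are a discrete valuation ring $R$ and a morphism $\Spec R\to S$ taking the generic point to $s'$ and the closed point to $s$ \cite[Tag~054F]{Stacks}. We may take $R$ complete. Let $K$ be the completion of an algebraic closure of its fraction field. The special fiber of $X\times_S\Spec\OO_K$ is groupless, so $X_K$ is $K$-analytically Brody hyperbolic by Theorem \ref{thm:main}. In particular $X_K$ is groupless, and hence so is the geometric fiber at $s'$.
\end{proof}

\end{document}
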